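\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wF}{\widetilde{\mathcal{F}}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Calabi-Yau threefolds and general K3 surfaces]{On Calabi-Yau
threefolds fibered by general K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

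\begin{abstract}
We decide, for all but nine values of $g$, whether the general K3 surface
of genus $g$ is a fiber of a Calabi-Yau threefold. It is one for
$g\leq 28$ and for $g=30,32,33,34,36,40,42$, and it is not for
$g=41,43,44,47$ or $g\geq 49$. We also bound the number of moduli of such
a threefold by a count of roots in $E_8$, and show that the bound is
attained in 28 genera.
\end{abstract}
\maketitle

\section{Introduction}
The classification of K3-fibered Calabi-Yau threefolds begins with the
question of which K3 surfaces can be fibers. Answering a question of
Reid, Mullet \cite{Mul} listed the quasi-smooth examples in toric weighted
projective bundles whose fibers belong to the 95 families of weighted K3
hypersurfaces \cite{Re}. Only two of those families, the double planes
and the quartics, have Picard number one. There is a 19-dimensional family
of K3 surfaces of Picard number one in every genus $g\geq2$, but for most
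$g$ no equations for its general member are available. By the
boundedness theorem of Engel, Filipazzi, Greer, Mauri and Svaldi
\cite{EFGMS}, only finitely many genera occur on Calabi-Yau threefolds.
That theorem does not say which ones.

For Fano threefolds the answer is classical: the general K3 surface of
genus $g$ is an anti-canonical divisor on a nonsingular Fano threefold
exactly when $g\leq10$ or $g=12$ (see \cite{Mu88,Be}). The Calabi-Yau list
turns out to be much longer. We prove that for
\begin{equation}\label{Eq:list}
 2\leq g\leq 28\quad\text{and}\quad g=30,\ 32,\ 33,\ 34,\ 36,\ 40,\ 42
\end{equation}
the general K3 surface of genus $g$ is a fiber of a simply connected
Calabi-Yau threefold of Picard number two. For $g=41,43,44,47$ and
$g\geq49$ it lies on no Calabi-Yau threefold, as follows quickly from a
theorem of Gritsenko, Hulek and Sankaran \cite{GHS}. We do not settle the
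remaining nine genera.

The construction needs no equations for the general fiber. We specialize
the K3 surface until it becomes a hyperplane section of a Fano threefold
in two different ways, glue blow-ups of the two threefolds along the
surface, and smooth the union. The two halves force the fibers of the
smoothings to leave the special surface along two different
Noether-Lefschetz branches. This is enough to make them fill out the
moduli space.

Section~\ref{S:conv} fixes notation. Section~\ref{S:k3} produces the
special K3 surfaces, Section~\ref{S:blocks} the two halves, and
Section~\ref{S:smooth} the smoothing. The main result,
Theorem~\ref{T:main}, is proved in Section~\ref{S:main}. In
Section~\ref{S:bound} we show that a Calabi-Yau threefold whose fibers
have general moduli satisfies $18\leq h^{2,1}\leq r+2$, where $r$ counts
the roots of $E_8$ orthogonal to a vector of square $2g-2$
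(Theorem~\ref{T:bound}). Our threefolds attain this bound in 28 of the 34
genera \eqref{Eq:list}. The numerical data are collected in the appendix.

Several ingredients are borrowed. The smoothing theorem is due to Kawamata
and Namikawa \cite{KN}; its use for pairs of blown-up Fano threefolds was
developed by Tyurin \cite{Ty} and Lee \cite{Le}. Our halves are building
blocks of the kind used in \cite{Kov,CHNP}. The closest earlier examples
are those of Doi and Yotsutani \cite{DY} and of Doran, Pioline and
Schimannek \cite{DPS}. In those examples the polarization of the fiber
comes from the Fano threefolds, so the cases $g\leq10$ and $g=12$ of
\eqref{Eq:list} are not new. Special hyperplane sections of the Fano
threefolds of genus 12 were related to K3 surfaces of higher genus by Hoff
and Staglian\`o \cite{HS}. The modular forms behind the upper bound are
those of \cite{GHS}.

\section{Conventions and notation}\label{S:conv}
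The ground field is $\CC$. A \emph{Calabi-Yau threefold} is a nonsingular
projective threefold $X$ with $K_X\sim0$ and $H^1(X,\Oh_X)=0$. A
nonsingular K3 surface $S\subset X$ has trivial normal bundle, and the
sequence
\begin{equation}\label{Eq:pencil}
 0\longrightarrow\Oh_X\longrightarrow\Oh_X(S)\longrightarrow\Oh_S
 \longrightarrow0
\end{equation}
shows that $|S|$ is a free pencil with $H^1(X,\Oh_X(S))=0$. So a K3
surface lies on $X$ if and only if it is a fiber of a morphism
$X\to\PP^1$.

We put $d=g-1$ and write $\F_g$ for the moduli space of K3 surfaces with a
primitive nef class $L$ of square $2d$. It is an irreducible
19-dimensional arithmetic quotient of a period domain. For $g\geq3$, a
dense open subset of it is a fine moduli space.

\begin{definition}\label{D:fib}
A \emph{K3 fibration of genus $g$} is a morphism $f:X\to\PP^1$ from a
Calabi-Yau threefold, with general fiber a K3 surface, together with an
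ample class on $X$ whose restriction to that fiber is a multiple of a
primitive class of square $2d$. A family of such fibrations over an
irreducible variety $B$ has a period map
$B\times\PP^1\dashrightarrow\F_g$. The closure of its image is the
\emph{sweep} of the family. The family is \emph{dominant} if its sweep is
$\F_g$.
\end{definition}

Hilbert schemes provide countably many families which together contain
every K3 fibration of genus $g$. We fix such a list and call the sweeps
$W_1,W_2,\ldots$. The very general member of $\F_g$ has Picard number one.
Therefore the general member lies on a Calabi-Yau threefold if and only if
there is a dominant family.

A \emph{root} of a Picard lattice is a class of square $-2$. We use the
following standard facts (see \cite{Hu}; the last is due to Saint-Donat).
\begin{enumerate}
\item Every even lattice of signature $(1,2)$ embeds primitively in the K3
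lattice, and the period map is surjective.
\item The ample cone of a projective K3 surface is a chamber for the
hyperplanes orthogonal to roots. The group generated by $-1$ and the
reflections in roots is transitive on chambers.
\item A nonzero nef class is base point free unless it has the form
$nE+R$, with $n\geq2$, $E$ a genus one curve and $R$ a $(-2)$-curve. A
primitive base point free class contains a nonsingular irreducible curve.
\end{enumerate}

\section{K3 surfaces on two Fano threefolds}\label{S:k3}
A polarized K3 surface $(S,H)$ is \emph{Brill-Noether general} if
$h^0(A)h^0(B)<h^0(H)$ whenever $H=A+B$ with $A,B\neq0$. A \emph{prime Fano
threefold} is a nonsingular Fano threefold $V$ with $\Pic V=\ZZ K_V$.

\begin{theorem}[Mukai {\cite{Mu02}}; see also {\cite[\S2]{GLT}}]
\label{T:mukai}
Let $(S,H)$ be a Brill-Noether general K3 surface, with $H$ primitive and
ample and $H^2=2h$ for some $h\in\{6,8,9,11\}$. Then $S$ is an
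anti-canonical divisor on a prime Fano threefold $V$ with $-K_V|_S=H$.
\end{theorem}

For $h=6,8,9$, Mukai exhibits $S$ as a transverse linear section of a
homogeneous variety, and a general threefold section through $S$ is
nonsingular by Bertini's Theorem. For $h=11$, the threefold is the
nonsingular subvariety of $\mathrm{Gr}(3,7)$ defined by a nondegenerate
net of skew forms. In all four cases $-K_V$ is very ample, $V$ is simply
connected, and by \cite{IP}
\begin{equation}\label{Eq:b}
 b(h):=h^{2,1}(V)=7,\ 3,\ 2,\ 0\quad\text{for}\quad h=6,\ 8,\ 9,\ 11.
\end{equation}

\begin{construction}\label{Co:lattice}
Call a quadruple of integers $(h,\delta,\gamma,k)$ \emph{admissible} if
either
\begin{enumerate}
\item[(a)] $\gamma=0$, $h\in\{6,8,9,11\}$ and $0<2k<\delta\leq h$, or
\item[(b)] $\gamma=1$, $h=\delta=11$ and $k\in\{1,2\}$.
\end{enumerate}
Put $c=0$ in case (a) and $c=4-k$ in case (b), and define
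\begin{equation}\label{Eq:numbers}
 d=h+k\delta+k^2(\gamma-1),\quad m=\delta+2k(\gamma-1),\quad
 \gamma'=h-\delta+\gamma.
\end{equation}
Note that $m>0$ and $\gamma'\geq0$. Let $M$ be the lattice with basis
$L,C_1,C_2$ and Gram matrix
\[
 \begin{pmatrix}2d&m&m\\ m&2\gamma-2&c\\ m&c&2\gamma-2\end{pmatrix}.
\]
For $i=1,2$ put
\[
 H_i=L-kC_i,\qquad C_i'=H_i-C_i,\qquad N_i=\ZZ L+\ZZ C_i.
\]
Then $H_i^2=2h$, $H_i\cdot C_i=\delta$ and $(C_i')^2=2\gamma'-2$. Moreover
\begin{equation}\label{Eq:cap}
 N_1\cap N_2=\ZZ L.
\end{equation}

The lattice $M$ has signature $(1,2)$. Indeed, $C_1-C_2$ has negative
square, and its orthogonal complement, spanned by $L$ and $C_1+C_2$, has
negative determinant. Fix a primitive embedding of $M$ in the K3 lattice,
and put $g=d+1$. The periods orthogonal to $M$ and to $N_1$ map onto
irreducible closed subvarieties
\[
 P\subset D\subset\F_g
\]
of dimensions 17 and 18, respectively. A very general point of $P$ is a
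pair $(S,L)$ with $\Pic S=M$ and $L$ nef.
\end{construction}

\begin{proposition}\label{P:k3}
Let $S$ be a K3 surface with $\Pic S=M$ and $L$ nef. Then $L,H_1,H_2$ are
ample, each $(S,H_i)$ is Brill-Noether general, and the classes $C_i$ and
$C_i'$ contain nonsingular irreducible curves of genus $\gamma$ and
$\gamma'$.
\end{proposition}

\begin{proof}
By symmetry it is enough to treat $i=1$.

\emph{Case} (a). The rational class $Q=L+\frac m2(C_1+C_2)$ is orthogonal
to $C_1$ and $C_2$. Write $Q^2=2q$. For $v\in M$ let $a(v)=v\cdot Q/2q$.
This is the coefficient of $L$ in $v$, so it is an integer. The real
classes
\[
 A=Q-xC_1-yC_2\quad\text{with}\quad x,y>0,\quad x^2+y^2\leq q-1
\]
form a convex set containing $L$ and $H_1$. We claim that no root is
orthogonal to such an $A$. The roots with $a=0$ are $\pm C_1$ and $\pm
C_2$, and for these the claim is clear. If $R=aQ+\beta C_1+\beta'C_2$ is a
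root with $a\geq1$, then $\beta^2+\beta'^2=qa^2+1$, and
\[
 \tfrac12R\cdot A=qa+x\beta+y\beta'\geq qa-\sqrt{(q-1)(qa^2+1)}>0.
\]
This proves the claim. Hence all the classes $A$ are ample and $Q$ is nef.

It follows that $a\geq0$ on effective classes, and that an irreducible
curve with $a=0$ has class $C_1$ or $C_2$. Both classes are effective, so
they are disjoint $(-2)$-curves. In particular an effective class with
$a=0$ has $h^0=1$, and a genus one curve has $a\geq1$. By fact (3), every
nef class with $a=1$ is base point free. This applies to $H_1$. If
$H_1=A+B$ with $A$ and $B$ effective and nonzero, we may assume that
$a(A)=0$. Then $h^0(A)=1$, and $h^0(B)<h^0(H_1)$ because $|H_1|$ has no
fixed part. Thus $(S,H_1)$ is Brill-Noether general.

The class $C'=C_1'$ has $a=1$ and square at least $-2$, so it is
effective. Write $C'=G+nC_1+n'C_2$, with $G$ an irreducible curve and
$n,n'\geq0$. Then
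\[
 G^2=C'^2-2t-2(n^2+n'^2),
\]
where $t=C'\cdot(nC_1+n'C_2)=n(\delta+2)+n'm\geq0$. If $\gamma'=0$, the
inequality $G^2\geq-2$ forces $C'=G$, which is then a $(-2)$-curve.
Suppose that $\gamma'>0$. The class $C'$ is positive on $C_1$ and $C_2$,
and it is nonnegative on $G$ if $G^2\geq0$. If $G^2=-2$, then
$(n,n')\neq(0,0)$, and
\[
 C'\cdot G=C'^2-t=\tfrac12C'^2-1+n^2+n'^2\geq0.
\]
So $C'$ is nef, hence base point free, and fact (3) gives the required
curve.

\emph{Case} (b). The isotropic classes $C_1,C_1',C_2$ form a basis of $M$,
with $C_1\cdot C_1'=11$, $C_1\cdot C_2=c$ and $C_1'\cdot C_2=5$. For
$v=\alpha C_1+\alpha'C_1'+nC_2$ put
\[
 x=v\cdot C_1=11\alpha'+cn,\qquad y=v\cdot C_1'=11\alpha+5n.
\]
Then $v\cdot H_1=x+y$ and
\begin{equation}\label{Eq:xy}
 xy=5cn^2+\tfrac{11}2v^2.
\end{equation}
Let $v$ be a root, so that $xy=5cn^2-11$. We cannot have $n=0$, since then
$121$ divides $xy$. We cannot have $c=2$ and $n=\pm1$, since then $xy=-1$
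while $x\equiv\pm2\pmod{11}$. In all other cases $xy>0$. So no root is
orthogonal to a positive combination of $C_1$ and $C_1'$. Both
$L=(k+1)C_1+C_1'$ and $H_1$ are such combinations. Hence they are ample,
and $C_1$ and $C_1'$ are nef. Being primitive and isotropic, $C_1$ and
$C_1'$ contain nonsingular curves of genus one.

If $(S,H_1)$ is not Brill-Noether general, then by \cite[\S2]{GLT} there
is a class $v$ for which $(v^2,v\cdot H_1)$ is one of
\[
 (0,1),\ldots,(0,6),\quad(2,7),\ (2,8),\ (2,9),\quad(4,10),\ (4,11).
\]
In each case \eqref{Eq:xy} gives
$5cn^2\leq\frac14(v\cdot H_1)^2-\frac{11}2v^2<10$, so $n=0$. But then $11$
divides both $v^2$ and $v\cdot H_1$, which excludes every pair in the
list.
\end{proof}

\section{Anti-canonical pencils}\label{S:blocks}
\begin{definition}\label{D:block}
Let $(S,L)$ be a K3 surface with a primitive ample class. A \emph{block}
for $(S,L)$ is a nonsingular projective threefold $Z$ with a morphism
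$f:Z\to\PP^1$ such that
\begin{enumerate}
\item $S$ is a fiber of $f$ and an anti-canonical divisor on $Z$,
\item $H^j(Z,\Oh_Z)=0$ for $j>0$, and $Z\setminus S$ is simply connected,
and
\item $L$ is the restriction of an ample class on $Z$.
\end{enumerate}
\end{definition}

\begin{construction}\label{Co:block}
Let $S$ be as in Proposition~\ref{P:k3}. Choose nonsingular irreducible
curves in the classes $C_i$ and $C_i'$, and denote them by the same
letters. By Theorem~\ref{T:mukai}, $S$ lies on a prime Fano threefold
$V_i$ with $-K_{V_i}|_S=H_i$. Blow up $V_i$ along $C_i'$. The strict
transform of $S$ is isomorphic to $S$. Blow up the copy of $C_i$ on it,
call the result $Z_i$, and again identify $S$ with its strict transform.
\end{construction}

\begin{proposition}\label{P:block}
The threefold $Z_i$ is a block for $(S,L)$. It has $b_2(Z_i)=3$ and
$h^{2,1}(Z_i)=b(h)+\gamma+\gamma'$, and the image of $H^2(Z_i,\ZZ)$ in
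$H^2(S,\ZZ)$ is $N_i$.
\end{proposition}

\begin{proof}
We omit the index $i$. Let $H$ be the pullback of $-K_V$, let $E'$ be the
pullback of the first exceptional divisor, and let $E$ be the second
exceptional divisor. These classes form a basis of $H^2(Z,\ZZ)$ and
restrict to $H,C',C$ on $S$. This and the blow-up formula give the
assertions about cohomology.

We have $S\sim H-E'-E\sim-K_Z$, so $S$ has trivial normal bundle. As in
\eqref{Eq:pencil}, it is a fiber of a morphism $f:Z\to\PP^1$. Since $Z$ is
simply connected, $\pi_1(Z\setminus S)$ is normally generated by a loop
around $S$. A ruling of $E$ meets $S$ transversally in one point, so this
loop is trivial.

The class $A=H+kE$ restricts to $L$. It suffices to show that $A$ is
$f$-ample, for then $A+nS$ is ample for large $n$ and has the same
restriction. Let $\Gamma$ be an irreducible curve in a fiber of $f$. The
rulings of $E$ are sections of $f$, so $E\cong C\times\PP^1$. If
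$\Gamma\subset E$, then $\Gamma$ is numerically equivalent to $E\cap S$,
and $A\cdot\Gamma=m>0$. Otherwise $H\cdot\Gamma\geq0$ and
$E\cdot\Gamma\geq0$. If both vanished, $\Gamma$ would be a ruling of the
first exceptional divisor disjoint from $E$, and would have
$S\cdot\Gamma=1$. Hence $A\cdot\Gamma>0$ in every case.

Now let $G$ be a component of a fiber. The map $Z\to V$ contracts no
surface to a point, so $H\cdot G$ is represented by a nonzero effective
curve on $G$. The cycle $E\cdot G$ is effective because $E\neq G$.
Therefore $A^2\cdot G=A\cdot H\cdot G+kA\cdot E\cdot G>0$, and the
Nakai-Moishezon criterion applies.
\end{proof}

The next lemma says that the pencil on $Z_i$ leaves the locus $P$.

\begin{lemma}\label{L:generic}
Identify the cohomology of the fibers of $Z_i\to\PP^1$ near $S$ with that
of $S$. The integral classes that have type $(1,1)$ on all these fibers
are exactly the classes in $N_i$.
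\end{lemma}

\begin{proof}
Take $i=1$. The classes in question form a primitive sublattice $N'$ with
$N_1\subseteq N'\subseteq M$. Suppose that $N'=M$. By analytic
continuation, $N'$ is preserved by the monodromy of the fibration. By the
global invariant cycle theorem \cite[4.1.1]{De}, the rational classes
fixed by the monodromy are those in $N_1\otimes\QQ$. So some monodromy
transformation acts on $M$ as the orthogonal reflection fixing $N_1$.

Let $\alpha L+\beta C_1$ be the orthogonal projection of $C_2$ to
$N_1\otimes\QQ$. The reflection sends $C_2$ to $2\alpha L+2\beta C_1-C_2$,
so $2\beta\in\ZZ$. From the Gram matrix,
\[
 \beta=\frac{m^2-2dc}{m^2-4d(\gamma-1)}.
\]
In case (b) this is $-1/11$. In case (a) we have $3\leq\delta\leq11$ and
$d\geq2\delta-1$, so $m^2\leq(\delta-2)^2<8\delta-4\leq4d$, and hence
$0<\beta<1/2$. Both cases give a contradiction.
\end{proof}

\section{Smoothing the union of two blocks}\label{S:smooth}
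\begin{proposition}\label{P:smooth}
Let $Z_1$ and $Z_2$ be blocks for a K3 surface $(S,L)$ of genus $g$, and
let $\rho$ be the rank of the image of $H^2(Z_1,\ZZ)\oplus H^2(Z_2,\ZZ)$
in $H^2(S,\ZZ)$. There is a deformation of $(S,L)$ over a polydisc $U$,
with period map $p:U\to\F_g$, that has the following properties.
\begin{enumerate}
\item For $i=1,2$ there is a disc $\Delta_i\subset U$ through the origin
over which the deformation consists of the fibers of $Z_i$ near $S$.
\item We have $p(U)\subseteq W_j$ for some $j$, where $W_j$ is the sweep
of a family of simply connected threefolds with
\[
 h^{1,1}=b_2(Z_1)+b_2(Z_2)-\rho-1,\qquad
 h^{2,1}=21+h^{2,1}(Z_1)+h^{2,1}(Z_2)-\rho.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Glue $Z_1$ and $Z_2$ along $S$ to form a normal crossing variety $X_0$.
Its dualizing sheaf is trivial. It is $d$-semistable, since both normal
bundles of $S$ are trivial. The two ample classes extending $L$ glue to an
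ample class on $X_0$. Finally, the sequence
\[
 0\longrightarrow\Oh_{Z_2}(K_{Z_2})\longrightarrow\Oh_{X_0}
 \longrightarrow\Oh_{Z_1}\longrightarrow0
\]
and Serre duality give $H^1(\Oh_{X_0})=H^2(\Oh_{X_0})=0$. Together with
$H^1(\Oh_{Z_i})=0$, these are the hypotheses of \cite[Theorem~4.2]{KN}.
Hence $X_0$ is the central fiber of a smoothing $\pi:\X\to\Delta$ over a
disc, with $\X$ nonsingular.

After shrinking $\Delta$, the exponential sequence gives
\[
 \Pic\X=H^2(\X,\ZZ)=H^2(X_0,\ZZ)=\Pic X_0.
\]
So the ample class extends to a relatively ample class, and the fibers
$X_t$ with $t\neq0$ are Calabi-Yau threefolds. Their Hodge numbers are as
stated by \cite[Corollary~8.2]{Le}. Topologically, $X_t$ is obtained by
gluing the complements of tubular neighborhoods of $S$ in $Z_1$ and $Z_2$
along their connected boundaries. It is therefore simply connected.

The normal bundle of $S$ in $\X$ is $\Oh_S^{\oplus2}$, and
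$H^1(S,\Oh_S)=0$. By Kodaira's theorem \cite{Kod}, $S$ moves in a
two-dimensional family whose members fiber a neighborhood $\mathcal U$ of
$S$ in $\X$. Thus there is a proper submersion $\phi:\mathcal U\to U$ onto
a polydisc, with central fiber $S$. The relatively ample class extends $L$
over $U$. Every compact connected subvariety of $\mathcal U$ is contracted
by $\phi$. This applies to the fibers of $Z_i$ near $S$, which proves (1).

The function $\pi$ is constant on the fibers of $\phi$. Over a dense open
subset of $U$, each fiber is therefore a K3 surface on some $X_t$ with
$t\neq0$, and so is a fiber of a K3 fibration of genus $g$ on $X_t$. Hence
this open set is covered by the analytic subsets $p^{-1}(W_j)$, where $j$
runs over the families in our list that contain some $X_t$. By Baire's
theorem one of these subsets is all of $U$, which proves (2).
\end{proof}

\section{Calabi-Yau threefolds through a general K3
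surface}\label{S:main}
\begin{proposition}\label{P:dominant}
Let $(h,\delta,\gamma,k)$ be admissible, and let
$g=1+h+k\delta+k^2(\gamma-1)$. There is a dominant family of K3 fibrations
of genus $g$ on simply connected Calabi-Yau threefolds with
\begin{equation}\label{Eq:hodge}
 h^{1,1}=2,\qquad h^{2,1}=18+2\bigl(b(h)+h-\delta+2\gamma\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $P\subset D\subset\F_g$ be as in Construction~\ref{Co:lattice}. The
sets $W_j\cap D$ have countably many irreducible components in all. Choose
$(S,L)\in P$ with $\Pic S=M$, in such a way that each of these components
that contains $(S,L)$ contains all of $P$. Apply
Proposition~\ref{P:smooth} to the blocks of Construction~\ref{Co:block},
and let $W=W_j$ be the resulting sweep. Since $\rho=3$,
Proposition~\ref{P:block} gives \eqref{Eq:hodge}. We must show that
$W=\F_g$.

The classes of $N_1$ remain algebraic over $\Delta_1$, so
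$p(\Delta_1)\subseteq W\cap D$. Let $T$ be an irreducible component of
$W\cap D$ containing $p(\Delta_1)$. By the choice of $S$ we have
$P\subseteq T$. Every surface in $P$ has Picard number at least three,
whereas the very general surface over $\Delta_1$ has Picard number two by
Lemma~\ref{L:generic}. Hence $T\neq P$. As $P$ has codimension one in $D$,
we get $T=D$. The irreducible variety $W$ thus contains the divisor $D$,
so $W=D$ or $W=\F_g$.

Suppose that $W=D$. Then every surface over $U$ has Picard number at least
two. By Baire's theorem, some integral class $v\notin\ZZ L$ has type
$(1,1)$ over all of $U$. Restricting to $\Delta_1$ and $\Delta_2$ and
using Lemma~\ref{L:generic}, we find that $v\in N_1\cap N_2$. This
contradicts \eqref{Eq:cap}.
\end{proof}

\begin{theorem}\label{T:main}
Let $2\leq g\leq28$ or $g\in\{30,32,33,34,36,40,42\}$. Then the general K3
surface of genus $g$ is a fiber of a K3 fibration on a simply connected
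Calabi-Yau threefold of Picard number two. The threefold may be taken to
have the Hodge number $h^{2,1}$ listed in Appendix~\ref{S:data}.
\end{theorem}

\begin{proof}
For $g=11$ and for each $g\geq13$ in the statement, Table~\ref{Tb:main}
gives an admissible quadruple, and Proposition~\ref{P:dominant} applies.

For $g\leq10$ and $g=12$ we recall the known doubling construction. Let
$V$ be a quadric threefold if $g=4$, a quintic del Pezzo threefold if
$g=6$, and a prime Fano threefold of genus $g$ otherwise. A very general
$(S,L)\in\F_g$ is an anti-canonical divisor on such a $V$, with $L$ the
restriction of the ample generator of $\Pic V$ \cite{Mu88,Be}. Blowing up
a nonsingular curve in $|{-K_V}|_S|$ gives a block
$Z\subset V\times\PP^1$ with $b_2(Z)=2$. Apply Proposition~\ref{P:smooth}
to two copies of $Z$. Here $\rho=1$, so $h^{1,1}=2$ and
$h^{2,1}=20+2h^{2,1}(Z)$. The sweep contains the very general point
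$(S,L)$, so it is $\F_g$.
\end{proof}

\begin{example}
For $g=42$, the special surface $S$ has degree 82 and contains two
disjoint lines $C_1$ and $C_2$. Each class $L-5C_i$ has degree 22 and
makes $S$ a hyperplane section of a Fano threefold of genus 12. On each
threefold we blow up two rational curves of degree 11. The smoothing has
$(h^{1,1},h^{2,1})=(2,18)$. Its 18 moduli and the coordinate on $\PP^1$
account for exactly the 19 moduli of the fiber.
\end{example}

\section{A bound for the number of moduli}\label{S:bound}
Let $\lambda$ be the Hodge class on the Baily-Borel compactification
$\F_g^*$, so that modular forms of weight $w$ are sections of $w\lambda$.
It is ample. For $v$ in the positive definite lattice $E_8$, let $r(v)$ be
the number of vectors of square 2 orthogonal to $v$.

\begin{lemma}\label{L:eff}
Let $g\geq3$, and let $v\in E_8$ satisfy $v^2=2g-2$ and $0<r(v)<112$.
There is a projective resolution $\wF\to\F_g^*$ on which a positive
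multiple of $K_{\wF}+(r(v)/2-7)\lambda$ is effective.
\end{lemma}

\begin{proof}
We use two results of \cite{GHS}. First, $\F_g$ has a projective toroidal
compactification $\overline{\F}$ with canonical singularities and with no
branch divisor in the boundary (\cite[Theorem~2.1]{GHS}; see also
\cite{Ma}). Second, the quasi-pullback of the Borcherds form attached to
$v$ is a nonzero cusp form $\Phi$ of weight $12+r(v)/2$ and character
$\det$, and it vanishes on the ramification divisor of the period domain
over $\F_g$ (\cite[\S6]{GHS}).

We now argue as in \cite[Theorem~1.1]{GHS}. Put $a=r(v)/2-7$, so that
$\Phi$ has weight $19+a$, and let $dZ$ be the holomorphic volume element
of the period domain. For sufficiently divisible $n$, the expression
$\Phi^n(dZ)^n$ defines a rational section of
$n(K_{\overline{\F}}+a\lambda)$. It is regular away from the branch and
boundary divisors. Along a branch divisor the ramification index is two,
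so $(dZ)^n$ has a pole of order $n/2$ and $\Phi^n$ has a zero of order at
least $n/2$. Along a boundary divisor $(dZ)^n$ has a pole of order $n$ and
$\Phi^n$ has a zero of order at least $n$. So the section is regular on
$\overline{\F}$. Since the singularities are canonical, it remains regular
on a resolution.
\end{proof}

\begin{lemma}\label{L:degree}
The period map $p:\PP^1\to\F_g^*$ of a K3 fibration $f:X\to\PP^1$ of genus
$g$ satisfies $\deg p^*\lambda\leq2$.
\end{lemma}

\begin{proof}
Since $K_X\sim0$, we have $f_*\omega_{X/\PP^1}=\Oh(2)$. Choose a finite
cover $\tau:T\to\PP^1$ over which $f$ has a semistable model $f':X'\to T$.
The line bundle $f'_*\omega_{X'/T}$ has the same degree as
$(p\tau)^*\lambda$ \cite{Fu}. It is a subsheaf of
$\tau^*f_*\omega_{X/\PP^1}$ by the base change lemma
\cite[Lemma~3.2]{Vi}. Comparing degrees gives the result.
\end{proof}

\begin{theorem}\label{T:bound}
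Let $g\geq3$, and let $X$ be a member of a dominant family of K3
fibrations of genus $g$. Then the following hold.
\begin{enumerate}
\item Either $g\leq40$ or $g\in\{42,45,46,48\}$.
\item For every $v\in E_8$ with $v^2=2g-2$ and $0<r(v)<112$,
\[
 18\leq h^{2,1}(X)\leq r(v)+2.
\]
\end{enumerate}
\end{theorem}

No assumption is made here on the singular fibers or on the Picard number
of $X$.

\begin{proof}
The deformations of $X$ are unobstructed by the Bogomolov-Tian-Todorov
theorem. Line bundles extend to them because $H^2(X,\Oh_X)=0$, and the
pencil extends by \eqref{Eq:pencil}. We may therefore replace the given
family by an algebraic one whose base $B$ is nonsingular of dimension
$h^{2,1}(X)$ and whose Kodaira-Spencer maps are isomorphisms. The given
family is locally induced from the new one, which is thus dominant. Hence
$\dim B+1\geq19$, and this is the lower bound in (2).

For general $b\in B$, the period curve of $X_b$ meets the open set where
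$\F_g$ is a fine moduli space. So the period map $p_b$ determines $X_b$ up
to birational equivalence. In particular $p_b$ is not constant, since
$X_b$ is not birational to the product of a surface with $\PP^1$.
Therefore $\F_g$ is uniruled. By \cite[Theorem~1]{GHS}, $\F_g$ has
nonnegative Kodaira dimension when $g\geq41$ and $g\neq42,45,46,48$. This
proves (1).

Let $\wF$ be as in Lemma~\ref{L:eff}. After shrinking $B$, the period map
is a dominant morphism $B\times\PP^1\to\wF$, and the preceding paragraph
applies to every $b$. We claim that the map
\[
 B\times\mathrm{PGL}_2\longrightarrow\Hom(\PP^1,\wF),\qquad
 (b,\sigma)\longmapsto p_b\circ\sigma
\]
has countable fibers. A Calabi-Yau threefold birational to $X_b$ is
isomorphic to it in codimension one, and so is the Proj of the section
ring of a class in the countable group $\Pic X_b$. Each isomorphism class
occurs only countably often over $B$, because the Kodaira-Spencer maps are
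injective. Finally, only finitely many $\sigma$ satisfy
$p_b\circ\sigma=p_b$. The claim follows.

For general $b$, dominance implies that $p_b^*T_{\wF}$ is generically
generated by global sections, so that $H^1(\PP^1,p_b^*T_{\wF})=0$. The
claim and Riemann-Roch now give
\[
 h^{2,1}(X)+3\leq h^0(\PP^1,p_b^*T_{\wF})=19-\deg p_b^*K_{\wF}.
\]
A general period curve is not contained in the effective divisor of
Lemma~\ref{L:eff}. Therefore
\[
 2\leq h^{2,1}(X)-16\leq-\deg p_b^*K_{\wF}
 \leq\bigl(r(v)/2-7\bigr)\deg p_b^*\lambda.
\]
In particular $r(v)/2-7$ is positive, and by Lemma~\ref{L:degree} the last
term is at most $r(v)-14$. This proves (2).
\end{proof}

\begin{corollary}\label{C:sharp}
For $g=41,43,44,47$ and for $g\geq49$, the very general K3 surface of
genus $g$ lies on no Calabi-Yau threefold. For $g$ in \eqref{Eq:list}
other than $2,18,22,28,30,42$, the threefolds of Theorem~\ref{T:main} have
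the largest value of $h^{2,1}$ among all dominant families of genus $g$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:bound}, using the vectors $v$ listed in
Appendix~\ref{S:data}.
\end{proof}

\section{Final remarks}\label{S:final}
Our results fall short of a complete list. They leave open the genera
\[
 g=29,\ 31,\ 35,\ 37,\ 38,\ 39,\ 45,\ 46,\ 48,
\]
none of which comes from an admissible quadruple. Theorem~\ref{T:bound}
leaves little room in these cases. By Table~\ref{Tb:open}, a dominant
family must have $h^{2,1}\leq20$ for $g=29,39,45$, and $h^{2,1}=18$ for
the other six. We make no claim about fibrations whose fibers have Picard
number one but sweep out a proper subvariety of $\F_g$.

The period curves of the threefolds in Theorem~\ref{T:main} cover $\F_g$
by rational curves of degree at most two with respect to $\lambda$. This
agrees with the computations of Peterson \cite{Pe}, which point to
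negative Kodaira dimension for $g\leq40$ and $g=42,45,46,48$. By
Lemma~\ref{L:degree}, lying on a Calabi-Yau threefold requires covering
curves of this very small degree. The Kodaira dimension alone therefore
does not decide the nine open cases.

\appendix
\section{The data}\label{S:data}
Number the simple roots of $E_8$ as Bourbaki does: the nodes
$1,3,4,5,6,7,8$ form a chain, and node $2$ is attached to node $4$. The
fundamental weights $\omega_i$ have Gram matrix
\[
\left(\begin{smallmatrix}
4&5&7&10&8&6&4&2\\
5&8&10&15&12&9&6&3\\
7&10&14&20&16&12&8&4\\
10&15&20&30&24&18&12&6\\
8&12&16&24&20&15&10&5\\
6&9&12&18&15&12&8&4\\
4&6&8&12&10&8&6&3\\
2&3&4&6&5&4&3&2
\end{smallmatrix}\right).
\]
A string of digits denotes a sum of fundamental weights; for instance,
$[488]=\omega_4+2\omega_8$. The roots orthogonal to such a vector form the
root system on the nodes that do not appear in the string. For $[488]$
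this is $A_2+A_1+A_3$, so $r=20$. In each table, $v^2=2g-2$.

\begin{table}[ht]
\caption{The threefolds of Proposition~\ref{P:dominant}.}\label{Tb:main}
\footnotesize
\begin{tabular}{c|c|c|c|c||c|c|c|c|c}
$g$&$(h,\delta,\gamma,k)$&$h^{2,1}$&$v$&$r+2$&
$g$&$(h,\delta,\gamma,k)$&$h^{2,1}$&$v$&$r+2$\\ \hline
11&$(8,3,0,1)$&34&$[5]$&34&24&$(11,7,0,3)$&26&$[57]$&26\\
13&$(6,5,0,2)$&34&$[38]$&34&25&$(9,8,0,3)$&24&$[127]$&24\\
14&$(11,3,0,1)$&34&$[27]$&34&26&$(11,9,0,2)$&22&$[36]$&22\\
15&$(11,4,0,1)$&32&$[16]$&32&27&$(11,8,0,3)$&24&$[378]$&24\\
16&$(11,5,0,1)$&30&$[4]$&30&28&$(9,9,0,3)$&22&$[268]$&24\\
17&$(11,6,0,1)$&28&$[58]$&28&30&$(11,9,0,3)$&22&$[238]$&24\\
18&$(11,5,0,2)$&30&$[128]$&32&32&$(11,9,0,4)$&22&$[488]$&22\\
19&$(8,7,0,2)$&26&$[37]$&26&33&$(11,10,0,3)$&20&$[126]$&20\\
20&$(11,6,0,2)$&28&$[26]$&28&34&$(11,11,1,2)$&22&$[35]$&22\\
21&$(8,7,0,3)$&26&$[15]$&26&36&$(11,10,0,4)$&20&$[258]$&20\\
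22&$(11,7,0,2)$&26&$[168]$&28&40&$(11,11,0,4)$&18&$[46]$&18\\
23&$(11,11,1,1)$&22&$[48]$&22&42&$(11,11,0,5)$&18&$[125]$&20
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The threefolds obtained by doubling.}\label{Tb:small}
\footnotesize
\begin{tabular}{c|cccccccccc}
$g$&2&3&4&5&6&7&8&9&10&12\\ \hline
$h^{2,1}(Z)$&54&33&28&19&21&14&13&12&12&12\\
$h^{2,1}$&128&86&76&58&62&48&46&44&44&44\\
$v$&&$[1]$&$[7]$&$[2]$&$[18]$&$[6]$&$[3]$&$[28]$&$[17]$&$[12]$\\
$r+2$&&86&76&58&62&48&46&44&44&44
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The bound in the open genera.}\label{Tb:open}
\footnotesize
\begin{tabular}{c|ccccccccc}
$g$&29&31&35&37&38&39&45&46&48\\ \hline
$v$&$[158]$&$[47]$&$[368]$&$[148]$&$[157]$&$[1588]$&$[248]$&$[3688]$&$[1488]$\\
$r+2$&20&18&18&18&18&20&20&18&18
\end{tabular}
\end{table}

\end{document}
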